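# Minimax covariance matrix estimation for high-dimensional time series with few moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine optimal Frobenius rates for estimating sparse covariance matrices of nonlinear stationary time series. When the rows are sparse, a greedy thresholding of the sample covariance matrix attains the rate of independent Gaussian data, in every dimension, provided only that the fourth-order functional dependence measures are summable. When only the total number of large entries is bounded, dependence has a cost that no estimator can avoid. We find this cost up to a constant factor under polynomial decay of the dependence measures. The results improve the main theorem of Chen, Xu and Wu [*Ann. Statist.* **41** (2013) 2994–3021].

## 1. Introduction

Let $\mathbf z_1,\dots,\mathbf z_n$ be observations of a centered stationary process in $\mathbb R^p$ with covariance matrix $\Sigma=(\sigma_{jk})$. For large $p$, the sample covariance matrix
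$$\hat\Sigma_n=(\hat\sigma_{jk})=n^{-1}\sum_{i=1}^n\mathbf z_i\mathbf z_i^\top$$
has to be regularized. Bickel and Levina (2008) studied hard thresholding, $T_u(\hat\Sigma_n)=(\hat\sigma_{jk}\mathbb I(|\hat\sigma_{jk}|\ge u))$. For independent sub-Gaussian data, Cai and Zhou (2012) showed that thresholding is minimax over sparse classes. Avella-Medina et al. (2018) obtained such rates for independent data with four moments by using robust pilot estimates.

For time series, Chen, Xu and Wu (2013), henceforth CXW, bounded the Frobenius risk of $T_u(\hat\Sigma_n)$. They assumed $2q>4$ moments and polynomial decay of the functional dependence measure of Wu (2005). Their bound has a polynomial tail term, which restricts the dimension to a power of $n$ and changes form as the dependence grows. Such terms remain in Wu and Wu (2016) and Zhang and Wu (2021).

Exponentially large dimensions have been reached under stronger assumptions. Shu and Nan (2019) do so for linear models with light-tailed innovations, and Zhang and Gao (2026) for light tails and rapid mixing. Zhang (2021) and Xu et al. (2026) allow heavy tails but require exponentially decaying dependence.

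We ask which restrictions belong to the problem and which to the estimator. Section 2 shows that for row-sparse matrices there is neither a restriction on $p$ nor a phase transition. Section 3 treats the overall smallness condition of CXW. Under their hypotheses we obtain a polynomial term of smaller order for every decay rate. If the polynomial decay holds lag by lag, we obtain the exact minimax rate, which does contain a polynomial term. Section 4 gives a consequence for precision matrices.

We write $|A|_F$ and $\rho(A)$ for the Frobenius and spectral norms, and $\|X\|_w=(\mathbb E|X|^w)^{1/w}$. For a set $G$ of positions, $A_G$ is $A$ with the entries outside $G$ set to zero. Constants $c,C,C_1,\dots$, and those implied by $\lesssim$ and $\asymp$, depend only on the fixed parameters $K,q,\alpha,C_0,r$ introduced below.

## 2. Covariance matrix estimation for stationary processes with four moments

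Let $\mathbf z_i=(Z_{1i},\dots,Z_{pi})^\top=\mathbf g(\mathcal F_i)$, where $\mathcal F_i=(\dots,\mathbf e_{i-1},\mathbf e_i)$ and the innovations $\mathbf e_t$ are i.i.d. For a function $X$ of the innovations, $X^{(t)}$ is obtained by replacing $\mathbf e_t$ with an independent copy. The functional dependence measures are
$$\theta_{l,w,j}=\|Z_{jl}-Z_{jl}^{(0)}\|_w,\qquad \Theta_{m,w}=\max_{j\le p}\sum_{l\ge m}\theta_{l,w,j}.$$
Put $\mathbb E_t=\mathbb E(\cdot\mid\mathcal F_t)$ and $P_t=\mathbb E_t-\mathbb E_{t-1}$. Since $P_tX=\mathbb E_t(X-X^{(t)})$, we have $\|Z_{ji}\|_w\le\Theta_{0,w}$.

We use Burkholder's inequality $\|\sum_tD_t\|_w^2\le C_w\sum_t\|D_t\|_w^2$, $w\ge2$, for martingale differences with values in $\mathbb R$ or in a Hilbert space. Write $\Xi=(\xi_{jk})=\hat\Sigma_n-\Sigma$. As in CXW, Burkholder's inequality gives
$$\|\xi_{jk}\|_q\le C_q\Theta_{0,2q}^2\,n^{-1/2},\qquad q\ge2. \tag{1}$$

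Our first estimator has one parameter, an integer $1\le d\le p$. Go through the pairs $\{j,k\}$, $j\ne k$, in decreasing order of $|\hat\sigma_{jk}|$. Keep a pair if rows $j$ and $k$ each contain fewer than $d$ pairs kept so far. Keep the diagonal, set all other entries to zero, and call the result $S_d(\hat\Sigma_n)$. This is the classical greedy algorithm for weighted $b$-matchings; see Mestre (2006).

### 2.1. Asymptotic results

Let $\mathcal S_d$ be the set of symmetric matrices with at most $d$ nonzero off-diagonal entries in each row.

**Theorem 2.1.** *Assume $\Theta_{0,4}\le K$. There is an absolute constant $C$ such that, for all $n$, $p$ and $1\le d\le p$,*
$$\mathbb E|S_d(\hat\Sigma_n)-\Sigma|_F^2\le C\Big\{\min_{A\in\mathcal S_d}|A-\Sigma|_F^2+K^4\,\frac{pd\log(ep/d)}{n}\Big\}.$$

**Remark 1.** No decay rate is assumed, and the data are not truncated. The entries $\xi_{jk}$ may well have polynomial tails. The next lemma shows that these tails come from random scales attached to the rows. With a common threshold, one badly scaled row can contribute $p$ errors. In $S_d$ it contributes at most $d+1$.

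**Lemma 2.2.** *Assume $\Theta_{0,4}\le K$. There are random variables $\eta_1,\dots,\eta_p\ge0$ with $\mathbb E\eta_j\le CK^4$ such that, for all $j,k$ and $x\ge1$,*
$$\mathbb E\{n\xi_{jk}^2-x(\eta_j+\eta_k)\}_+\le CK^4e^{-x}.$$

*Proof.* By scaling take $K=1$, and write $\theta_{l,j}=\theta_{l,4,j}$. Consider the martingale $X_t=\mathbb E_t(n\xi_{jk})$, $t\le n$. Its differences are $D_t=\sum_{i=1}^nP_t(Z_{ji}Z_{ki})$. Put $V=\sum_t(D_t^2+\mathbb E_{t-1}D_t^2)$.

We first bound $V$ by a function of row $j$ plus a function of row $k$. Let
$$a_{jit}=\{\mathbb E_t(Z_{ji}-Z_{ji}^{(t)})^2\}^{1/2},\qquad y_{jit}=\mathbb E_tZ_{ji}^2 .$$
Then $\|a_{jit}\|_4\le\theta_{i-t,j}$, and the conditional Cauchy–Schwarz inequality gives
$$|P_t(Z_{ji}Z_{ki})|\le a_{jit}\,y_{kit}^{1/2}+a_{kit}\,y_{ji,t-1}^{1/2}.$$
Omitting terms with $\theta_{i-t,j}=0$, and using $\sum_l\theta_{l,j}\le1$, we have
$$\Big(\sum_ia_{jit}y_{kit}^{1/2}\Big)^2\le\sum_i\frac{a_{jit}^2y_{kit}}{\theta_{i-t,j}}\le\frac12\sum_i\Big(\frac{a_{jit}^4}{\theta_{i-t,j}^3}+\theta_{i-t,j}\,y_{kit}^2\Big).$$
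The second term is treated in the same way. Both $y_{kit}^2$ and $\mathbb E_{t-1}y_{kit}^2$ are at most
$$U_{ki}=\sup_ty_{kit}^2+\sum_t\mathbb E_{t-1}(y_{kit}-y_{ki,t-1})^2,$$
and $\mathbb EU_{ki}\le5$ by Doob's inequality. Hence $18V\le n(\eta_j+\eta_k)$, where
$$\eta_j=\frac{18}n\sum_{i=1}^n\Big\{2U_{ji}+\sum_{t\le i}\frac{a_{jit}^4+\mathbb E_{t-1}a_{jit}^4}{\theta_{i-t,j}^3}\Big\},\qquad\mathbb E\eta_j\le216 .$$
In particular $\mathbb EX_n^2=\mathbb EV/2\le12n$.

Next we combine a self-normalized supermartingale, as in Delyon (2009), with a good-$\lambda$ argument, as in Burkholder (1973) and Hitczenko (1990). The inequality $e^{z-z^2/2}\le1+z+z^2/2$ shows that, for real $\lambda$,
$$\mathbb E_{t-1}\exp\{\lambda D_t-\lambda^2(D_t^2+\mathbb E_{t-1}D_t^2)/2\}\le1 .$$
Fix $y>0$ and let $\tau$ be the first $t$ with $|X_t|>y$. This is well defined because $X_t\to0$ as $t\to-\infty$.

On the event $\{|X_n|>3y,\ 2xV\le y^2\}$ we have $\tau\le n$ and $|D_\tau|\le y$, so that $|X_n-X_\tau|>y$. Starting the supermartingale at $\tau$, with $\lambda=\pm2x/y$, yields
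$$\mathbb P(|X_n|>3y,\ 2xV\le y^2)\le2e^{-x}\,\mathbb P\big(\sup_t|X_t|>y\big).$$
Integrate with respect to $d(y^2)$ and apply Doob's inequality. This gives $\mathbb E(X_n^2-18xV)_+\le72e^{-x}\mathbb EX_n^2$. Division by $n$ finishes the proof. ∎

*Proof of Theorem 2.1.* Let $\Delta_d=\max_G|\Xi_G|_F$, where $G$ runs over the symmetric sets with at most $3d$ positions in each row. For every $x\ge1$,
$$n\Delta_d^2\le6dx\sum_j\eta_j+\sum_{j,k}\{n\xi_{jk}^2-x(\eta_j+\eta_k)\}_+ .$$
Taking $x=\log(ep/d)$ in Lemma 2.2, we obtain
$$\mathbb E\Delta_d^2\le CK^4pd\log(ep/d)/n. \tag{2}$$

Let $G$ be the set of kept positions. Let $F$ consist of the diagonal and the support of some $A\in\mathcal S_d$. A pair in $F\setminus G$ was rejected because one of its rows already held $d$ kept pairs, all at least as large in modulus. Charge the pair to that row.

Such a row has exactly $d$ pairs in $G$ and at most $d$ in $F$. So the pairs charged to it can be mapped injectively to pairs of $G\setminus F$ in the same row, each at least as large. Every pair of $G\setminus F$ is used at most twice, whence
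$$|(\hat\Sigma_n)_{F\setminus G}|_F^2\le2|(\hat\Sigma_n)_{G\setminus F}|_F^2 .$$
It follows that $|\Sigma_{F\setminus G}|_F\le\Delta_d+\sqrt2(|\Sigma_{F^c}|_F+\Delta_d)$. Therefore
$$|S_d(\hat\Sigma_n)-\Sigma|_F\le|\Xi_G|_F+|\Sigma_{F\setminus G}|_F+|\Sigma_{F^c}|_F\le3|A-\Sigma|_F+4\Delta_d .$$
The theorem follows from (2). ∎

### 2.2. Positive-definitization

Setting the negative eigenvalues of a symmetric estimate to zero projects it onto a closed convex set containing $\Sigma$. This cannot increase the Frobenius error. Adding $\varepsilon I$ then gives a positive-definite estimate, at a cost of at most $\varepsilon\sqrt p$ in that norm. The same applies to the estimator of Section 3.

### 2.3. Classes of row-sparse matrices

For $0\le r<2$, with the convention $0^0=0$, let $\mathcal G_r(s)$ be the class of covariance matrices with $\max_j\sigma_{jj}\le1$ and $\max_j\sum_k|\sigma_{jk}|^r\le s$. For an effective dimension $v\ge1$, put
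$$\ell=\log(e+vn^{-r/2}),\qquad u_\circ=(\ell/n)^{1/2}. \tag{3}$$

**Theorem 2.3.** *Let $2\le s\le p$ and $v=p/s$. Over all processes with $\Theta_{0,4}\le K$ and $\Sigma\in\mathcal G_r(s)$,*
$$\inf_{\hat\Sigma}\sup\mathbb E|\hat\Sigma-\Sigma|_F^2\asymp\min\{p^2/n,\ ps\,(u_\circ\wedge1)^{2-r}\}.$$
*The lower bound already holds for i.i.d. Gaussian data.*

Gaussian lower bounds of this type, in restricted parameter ranges, are due to Cai and Zhou (2012) and Rigollet and Tsybakov (2012). We give a proof for the whole range.

*Proof.* The estimators $\hat\Sigma_n$ and $0$ have risks $O(p^2/n)$ and at most $ps$, respectively. This settles the upper bound unless $u_\circ<1$ and $su_\circ^{-r}\le p$. In that case take $d=\lceil su_\circ^{-r}\rceil$. Then $T_{u_\circ}(\Sigma)\in\mathcal S_d$, $|T_{u_\circ}(\Sigma)-\Sigma|_F^2\le psu_\circ^{2-r}$ and $\log(ep/d)\le3\ell$. Theorem 2.1 gives the claim.

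For the lower bound the value of $K$ is immaterial, since we may multiply the process by a small constant. If $p<1800$, a two-point test on $\sigma_{11}$ gives the order $1/n$, which suffices. Otherwise put $u=u_\circ\wedge1$ and
$$L=\Big\lfloor\frac s2\wedge\frac p{1800}\Big\rfloor,\qquad d=\Big\lfloor u^{-r}\wedge\frac p{1800L}\Big\rfloor,\qquad N=\Big\lfloor\frac p{2Ld}\Big\rfloor .$$
Then $Ld\asymp su^{-r}\wedge p$ and $N\ge900\vee(vn^{-r/2}/2)$. Hence $\log N\gtrsim nu^2$.

Take $d$ left groups and $d$ right groups of $N$ vertices, and join each left group to each right group by a perfect matching. The resulting graphs are $d$-regular, with $k=d^2N$ edges. There are $(N!)^{d^2}\ge(N/e)^k$ of them. At most $(2\sqrt N)^k$ share more than $k/2$ edges with a given one. So we can select at least $(\sqrt N/2e)^k\ge N^{k/4}$ graphs, any two of which share at most $k/2$ edges.

Marcus, Spielman and Srivastava (2015) proved that, for $d\ge2$, every $d$-regular graph has a signed adjacency matrix whose eigenvalues are at most $2\sqrt{d-1}$. A bipartite graph has a symmetric spectrum. Thus each selected graph has a signed adjacency matrix $A$ with $\rho(A)\le2\sqrt d$, which is also true for $d=1$.

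Let $\varepsilon=cu$ with $c$ small, so that $\rho(\varepsilon A)\le1/2$. Draw i.i.d. vectors from $N(0,I+\varepsilon A)$, repeat each coordinate $L$ times, and pad with zeros. Since $L(1+d\varepsilon^r)\le s$, the covariance matrix lies in $\mathcal G_r(s)$.

The Kullback–Leibler divergence from the sample with $A=0$ is at most $n\varepsilon^2k\le(k/16)\log N$. Any two of the covariance matrices have squared distance at least $2L^2\varepsilon^2k$. By Fano's lemma the minimax risk is at least of order
$$L^2u^2k\asymp pu^2(su^{-r}\wedge p)\ge\min(psu^{2-r},p^2/n).\qquad∎$$

## 3. Covariance matrix estimation under an overall smallness condition

CXW allow the large entries to be distributed unevenly among the rows. They measure smallness by
$$D(u)=p^{-2}\sum_{j,k}(u^2\wedge\sigma_{jk}^2).$$
Fix $q>2$ and $\alpha>0$, and put $w=2q$. Up to the value of the constant, the hypotheses of their Theorem 2.1 amount to
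$$\Theta_{m,w}\le C_0(m+1)^{-\alpha},\qquad m\ge0. \tag{4}$$
We also consider the lagwise version
$$\max_j\theta_{l,w,j}\le C_0(l+1)^{-1-\alpha},\qquad l\ge0. \tag{5}$$
Condition (5) implies (4) with another constant, and the converse holds when $\theta_{l,w,j}$ is nonincreasing in $l$. The Markov chains and linear processes in Examples 2.1 and 2.2 of CXW satisfy (5).

Our second estimator starts from the median of means [Nemirovsky and Yudin (1983); for mixing sequences see Lovas and Tukora (2026)]. Given an integer $32\le B\le n/2$, put $m=\lfloor n/2B\rfloor$. For $1\le b\le B$, let
$$t_b=(2b-2)m,\qquad I_b=(t_b+m,\,t_b+2m],\qquad Y_b=(Y_{jkb})=m^{-1}\sum_{i\in I_b}\mathbf z_i\mathbf z_i^\top .$$
Let $\tilde\Sigma$ be the entrywise median of $Y_1,\dots,Y_B$, and let $W=T_u(\tilde\Sigma)$.

We then remove rows that are too heavy. Given $\Lambda\ge1$, solve the convex program
$$\text{minimize }\sum_jx_j\ \text{ over }x\in[0,1]^p,\ \text{ subject to }\max_j\sum_kW_{jk}^2(1-x_j-x_k)_+\le4\Lambda. \tag{6}$$
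The estimator $\check\Sigma$ is $W$ with the rows and columns in $\hat J=\{j:x_j\ge1/4\}$ set to zero.

### 3.1. Asymptotic results

Write $\varpi=(n^{1+2\alpha}\log n)^{-q}$.

**Theorem 3.1.** *Assume $\max_j\sigma_{jj}\le1$ and $\rho(\Sigma)\le\Lambda$. There is a constant $C_1$ such that, for $C_1m^{-1/2}\le u\le1$,*
$$p^{-2}\,\mathbb E|\check\Sigma-\Sigma|_F^2\lesssim D(u)+m^{-1}e^{-(1-2/q)B}+H_*(u),$$
*where*

(i) *$H_*(u)=u^{2-q}m^{-q(1/2+2\alpha)}$ under (4);*

(ii) *$H_*(u)=(\Lambda/p)\,u^{2-2q}\varpi$ under (5), provided $B\le C_2\log n$.*

*Here $C_2$ is any fixed constant, on which the implied constant in (ii) may depend.*

**Remark 2.** The condition on the diagonal is a normalization, and $\Lambda=p$ is always admissible. For $Cn^{-1/2}\le u\le1$, take $B=\lfloor cnu^2\wedge C'\log n\rfloor$ with suitable constants. Then (i) gives the bound
$$D(u)+u^2e^{-c'nu^2}+u^{2-q}\Big(\frac{\log n}n\Big)^{q(1/2+2\alpha)}. \tag{7}$$

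*Proof of Theorem 3.1.* Write $\tilde\xi_{jk}$ for the entries of $\tilde\Sigma-\Sigma$.

*Step 1: Thresholding and deletion.* We claim that, for every $J\subset\{1,\dots,p\}$,
$$|\check\Sigma-\Sigma|_F^2\lesssim p^2D(u)+\sum_{j,k\notin J}\tilde\xi_{jk}^2\,\mathbb I(|\tilde\xi_{jk}|>u/2)+\Lambda|J|. \tag{8}$$
Let $E=(W-\Sigma)_{J^c\times J^c}$. Considering the cases $|\tilde\xi_{jk}|\le u/2$ and $|\tilde\xi_{jk}|>u/2$ shows that $|E|_F^2$ is at most nine times the sum of the first two terms in (8).

Each row of $\Sigma$ has squared norm $(\Sigma^2)_{jj}\le\rho(\Sigma)\sigma_{jj}\le\Lambda$. Enlarge $J$ to $J'$ by adding the rows of $E$ whose squared norm exceeds $\Lambda$. The indicator of $J'$ is feasible in (6). Hence
$$|\hat J|\le4|J'|\le4|J|+4|E|_F^2/\Lambda .$$
By (6), each row of $\check\Sigma$ has squared norm at most $8\Lambda$. Thus $|\check\Sigma-\Sigma|_F^2\le|E|_F^2+36\Lambda|J\cup\hat J|$, which proves (8).

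*Step 2: The median.* Let $Q_{jkb}=\mathbb E_{t_b}|Y_{jkb}-\sigma_{jk}|$. Call block $b$ exceptional if $|Y_{jkb}-\sigma_{jk}|>(2e)^8Q_{jkb}$. This event is $\mathcal F_{t_{b+1}}$-measurable and has probability at most $(2e)^{-8}$ given $\mathcal F_{t_b}$.

Let $\mathcal E_{jk}$ be the event that at most $B/8$ blocks are exceptional. A union bound over sets of blocks gives $\mathbb P(\mathcal E_{jk}^c)\le2^B(2e)^{-B}=e^{-B}$.

At least $B/2$ blocks satisfy $|Y_{jkb}-\sigma_{jk}|\ge|\tilde\xi_{jk}|$. So $\|\tilde\xi_{jk}\|_q\lesssim m^{-1/2}$ by (1), and Hölder's inequality gives
$$\mathbb E\,\tilde\xi_{jk}^2\,\mathbb I(\mathcal E_{jk}^c)\lesssim m^{-1}e^{-(1-2/q)B}. \tag{9}$$
On $\mathcal E_{jk}$, any set $\mathcal B$ that omits at most $B/4$ blocks contains at least $B/8$ nonexceptional blocks with $|Y_{jkb}-\sigma_{jk}|\ge|\tilde\xi_{jk}|$. Therefore
$$|\tilde\xi_{jk}|\lesssim B^{-1}\sum_{b\in\mathcal B}Q_{jkb}\quad\text{on }\mathcal E_{jk}. \tag{10}$$

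*Step 3: The remote past.* Fix $b$ and let $\mathcal R=\sigma(\mathbf e_t:t>t_b)$, which is independent of $\mathcal F_{t_b}$. Put
$$X_{ji}=\mathbb E(Z_{ji}\mid\mathcal R),\qquad R_{ji}=Z_{ji}-X_{ji},\qquad\langle f,g\rangle=m^{-1}\sum_{i\in I_b}f_ig_i .$$
By (1), $\mathbb E|\mathbb E(Y_{jkb}\mid\mathcal R)-\sigma_{jk}|\lesssim m^{-1/2}$. Expanding $Y_{jkb}=\langle X_j+R_j,X_k+R_k\rangle$ gives
$$Q_{jkb}\le Cm^{-1/2}+\beta_{jkb}+\beta_{kjb}+\gamma_{jkb}, \tag{11}$$
where
$$\beta_{jkb}=\mathbb E_{t_b}|\langle R_j,X_k\rangle|,\qquad\gamma_{jkb}=\mathbb E_{t_b}\big|\langle R_j,R_k\rangle-\mathbb E(\langle R_j,R_k\rangle\mid\mathcal R)\big| .$$
For $t\le t_b$, let $P'_t=\mathbb E(\cdot\mid\mathcal F_t,\mathcal R)-\mathbb E(\cdot\mid\mathcal F_{t-1},\mathcal R)$. Then
$$R_{ji}=\sum_{t\le t_b}P_t'Z_{ji},\qquad\|P_t'Z_{ji}\|_w\le\theta_{i-t,w,j},\qquad R_{ji}-R_{ji}^{(t)}=Z_{ji}-Z_{ji}^{(t)} .$$
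All lags $i-t$ that occur here exceed $m$.

*Step 4: Proof of (i).* Put $\bar\theta_{tj}=m^{-1}\sum_{i\in I_b}\theta_{i-t,w,j}$, so that $\sum_{t\le t_b}\bar\theta_{tj}^2\le\Theta_{m,w}^2/m$. Since $\|R_{ji}\|_w\le\Theta_{m,w}$, we have
$$\|P_t'\langle R_j,R_k\rangle\|_q\le\Theta_{m,w}(\bar\theta_{tj}+\bar\theta_{tk}).$$
Burkholder's inequality yields $\|\gamma_{jkb}\|_q\lesssim m^{-1/2-2\alpha}$.

Regard $\langle P_t'Z_j,X_k\rangle$, $t\le t_b$, as martingale differences with values in the Hilbert space $L^2(\mathcal R)$. The Hilbert norm of the $t$th difference is at most
$$m^{-1}\sum_{i\in I_b}\|X_{ki}\|_4\,(\mathbb E_{t_b}|P_t'Z_{ji}|^4)^{1/4},$$
which has $L^w$ norm $O(\bar\theta_{tj})$. As $\beta_{jkb}$ is at most the Hilbert norm of the sum, $\|\beta_{jkb}\|_w\lesssim m^{-1/2-\alpha}$.

Use (10) with all blocks, and take $C_1$ so large that the first term of (11) contributes at most $u/4$. Then
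$$\mathbb E\,\tilde\xi_{jk}^2\,\mathbb I(|\tilde\xi_{jk}|>u/2,\ \mathcal E_{jk})\lesssim u^{2-2q}m^{-q(1+2\alpha)}+u^{2-q}m^{-q(1/2+2\alpha)} .$$
The second term dominates because $u\ge m^{-1/2}$. Now (i) follows from (9) and from (8) with $J=\varnothing$.

*Step 5: Proof of (ii).* Define $\kappa_{jb}=(\mathbb E_{t_b}\langle R_j,R_j\rangle)^{1/2}$. By (5) and Burkholder's inequality,
$$\|\kappa_{jb}\|_w\le\max_{i\in I_b}\|R_{ji}\|_w\lesssim m^{-1/2-\alpha}. \tag{12}$$
The Cauchy–Schwarz inequality gives $\gamma_{jkb}\le\kappa_{jb}\kappa_{kb}+Cm^{-1}$ and $\beta_{jkb}\le\kappa_{jb}$.

The gain $\Lambda/p$ arises because $R_j$ cannot be aligned with many of the $X_k$ at once. For a set $S$ of indices, let $\Gamma_S=(\langle X_k,X_l\rangle)_{k,l\in S}$. Then
$$\sum_{k\in S}\langle R_j,X_k\rangle^2\le\langle R_j,R_j\rangle\,\rho(\Gamma_S).$$
The matrix $\Gamma_S$ is $\mathcal R$-measurable. In the semidefinite order it is dominated by the $S\times S$ submatrix of $\mathbb E(Y_b\mid\mathcal R)$. So (1) gives $\mathbb E\rho(\Gamma_S)\le\Lambda+C|S|m^{-1/2}$. Consequently, almost surely and for all $S$,
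$$\sum_{k\in S}\beta_{jkb}\le|S|^{1/2}\kappa_{jb}\,(\Lambda+C|S|m^{-1/2})^{1/2}.$$
Put $\beta^\circ_{jkb}=(\beta_{jkb}-C^{1/2}\kappa_{jb}m^{-1/4})_+$. For fixed $j$ and $b$, the $N$th largest of these numbers is at most $\kappa_{jb}\min\{1,(\Lambda/N)^{1/2}\}$. Hence $\sum_k(\beta^\circ_{jkb})^3\lesssim\Lambda\kappa_{jb}^3$.

Let $\kappa_j^*$ be the $(\lfloor B/8\rfloor+1)$th largest of $\kappa_{j1},\dots,\kappa_{jB}$. Define
$$\mathcal B_j=\{b:\kappa_{jb}\le\kappa_j^*\},\qquad\bar\beta_{jk}=B^{-1}\sum_{b\in\mathcal B_j}\beta^\circ_{jkb}.$$
Then $\bar\beta_{jk}\le\kappa_j^*$ and, by convexity, $\sum_k\bar\beta_{jk}^3\lesssim\Lambda(\kappa_j^*)^3$.

Take $J=\{j:\kappa_j^*>c_1\sqrt u\}$ with $c_1$ small, and note that $m^{-1/4}\le\sqrt u$. Apply (10) and (11) with $\mathcal B=\mathcal B_j\cap\mathcal B_k$. For $j,k\notin J$ and $C_1$ large, we get
$$|\tilde\xi_{jk}|\le u/4+C(\bar\beta_{jk}+\bar\beta_{kj})\quad\text{on }\mathcal E_{jk}.$$
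Thus, for some constant $0<c_2\le c_1$,
$$\sum_{j,k\notin J}\tilde\xi_{jk}^2\,\mathbb I(|\tilde\xi_{jk}|>u/2,\ \mathcal E_{jk})\lesssim\frac\Lambda u\sum_j(\kappa_j^*)^3\,\mathbb I(c_2u<\kappa_j^*\le1).$$
We may assume $C_1\ge1/c_2$. By Lemma 3.2 below, and since $w>3$, the right side has expectation $O(p\Lambda u^{2-w}\varpi)$. The same lemma gives
$$\Lambda\,\mathbb E|J|\lesssim p\Lambda u^{-q}\varpi\le p\Lambda u^{2-w}\varpi .$$
Together with (8) and (9), this proves (ii). ∎

Markov's inequality and (12) would give the next bound with an extra power of $\log n$. To obtain the exact order, we use an entropy argument modeled on the logarithmic Sobolev inequality of Gross (1975).

**Lemma 3.2.** *Assume (5) and $32\le B\le C_2\log n$. Then $\mathbb P(\kappa_j^*>x)\lesssim x^{-w}\varpi$ for $n^{-1/2}\le x\le1$.*

*Proof.* We may assume that $n$ is large, and we drop the index $j$. Put $a=n^{-1/2-\alpha}$, $y=an^{\alpha/4}$ and $h=\lceil B/16\rceil$. For $b>h$, define
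$$F=\{\mathbb E_{t_{b-h}}(\kappa_b\wedge2)^w\}^{1/w},\qquad\phi=(F-y)_+,\qquad I=\mathbb E\phi^w .$$
We first show that $I\lesssim\varpi$, and for this we may assume $I\ge\varpi$.

The variable $F$ depends only on the $\mathbf e_t$ with $t\le t_{b-h}$, and these indices satisfy $t_b-t\ge n/32$. The triangle inequality for conditional norms gives
$$\|\phi-\phi^{(t)}\|_w\le\|\kappa_b-\kappa_b^{(t)}\|_w\le C_0(t_b-t)^{-1-\alpha}=:c_t .$$
Here $\sum_tc_t^2\lesssim a^2$ and $\sum_tc_t^w\lesssim a^wn^{1-q}$. Also, by (12), $\pi=\mathbb P(\phi>0)$ satisfies $\log(1/\pi)\gtrsim\log n$.

Let $f=I+\phi^w$ and $\operatorname{Ent}f=\mathbb E[f\log(f/\mathbb Ef)]$. Subadditivity of entropy [Boucheron, Lugosi and Massart (2013), Chapter 4] and Jensen's inequality give
$$\operatorname{Ent}f\le\sum_t\mathbb E\big[(f-f^{(t)})_+\log(f/f^{(t)})\big].$$
If $\phi/2\le\phi^{(t)}\le\phi$, the integrand is at most $2w^2\phi^{w-2}(\phi-\phi^{(t)})^2$. If $\phi^{(t)}<\phi/2$, it is at most $2^w|\phi-\phi^{(t)}|^w\log(1+2^w/I)$. By Hölder's inequality,
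$$\operatorname{Ent}f\lesssim I^{1-2/w}a^2+a^wn^{1-q}\log n\lesssim I^{1-2/w}a^2+I .$$
On the other hand, $\operatorname{Ent}f\ge\mathbb E(fU)$ whenever $\mathbb Ee^U\le1$. The choice $U=\mathbb I(\phi>0)\log(1/\pi)-\log2$ gives
$$\operatorname{Ent}f\ge I\log(1/\pi)-2I\log2 .$$
Hence $I\log n\lesssim I^{1-2/w}a^2$, which means $I\lesssim\varpi$.

Let $A_b$ be the event that $\kappa_{b'}>x$ for some $b'\le b-h$. It is $\mathcal F_{t_{b-h}}$-measurable, and (12) gives $\mathbb P(A_b)\le n^{-\alpha w/2}$. Therefore
$$\mathbb P(\kappa_b>x,\ A_b)\le x^{-w}\,\mathbb E[F^w\mathbb I(A_b)]\lesssim x^{-w}\{I+y^w\mathbb P(A_b)\}\lesssim x^{-w}\varpi .$$
If $\kappa^*>x$, then $\{\kappa_b>x\}\cap A_b$ occurs for more than $B/8-h\ge B/32$ values of $b$. Markov's inequality completes the proof. ∎

### 3.2. Classes defined by the tail empirical process

For $0\le r<2$, CXW introduced the class $\mathcal H_r(M)$ of covariance matrices with $\max_j\sigma_{jj}\le1$ and
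$$\#\{(j,k):|\sigma_{jk}|\ge x\}\le Mx^{-r},\qquad0<x\le1 .$$
Its effective dimension is $v=p^2/M$. Define $u_\circ$ by (3), and let
$$u_\dagger=\Big\{\frac{\sqrt v}{(n^{1+2\alpha}\log n)^q}\Big\}^{1/(2q-r)}.$$

**Theorem 3.3.** *Let $n\ge2$ and $2p\le M\le p^2$. Over all processes satisfying (5) with $\Sigma\in\mathcal H_r(M)$,*
$$\inf_{\hat\Sigma}\sup\mathbb E|\hat\Sigma-\Sigma|_F^2\asymp\min\Big\{\frac{p^2}n,\ M\big((u_\circ\vee u_\dagger)\wedge1\big)^{2-r}\Big\}.$$

**Remark 3.** The processes that force the term $u_\dagger$ are bounded. Thus no treatment of outliers can remove it. In these processes a coordinate occasionally imitates a true correlation for the whole length of the sample.

*Proof of the upper bound.* Integrating the defining inequality gives
$$p^2D(u)\le\frac{2Mu^{2-r}}{2-r}\quad(u\le1),\qquad|\Sigma|_F\le\Lambda:=\Big(\frac{2M}{2-r}\Big)^{1/2}.$$
The estimators $\hat\Sigma_n$ and $0$ have risks $O(p^2/n)$ and $O(M)$. So we may assume that $n$ is large and $u_\dagger<1$. Then $\ell\lesssim\log n$.

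Apply Theorem 3.1(ii) with $B=\lceil C\ell\rceil$, for a large constant $C$, and with $u=C_1m^{-1/2}\vee u_\dagger\asymp u_\circ\vee u_\dagger$. We have
$$p^2m^{-1}e^{-(1-2/q)B}\lesssim Mvu_\circ^2e^{-2\ell}\le Mu_\circ^{2-r},\qquad p^2H_*(u)\asymp M\sqrt v\,\varpi u^{2-w}\le Mu^{2-r}.$$
This proves the upper bound. ∎

*Proof of the lower bound.* By scaling, it suffices to verify (5) with some constant. Since $\mathcal G_r(M/p)\subset\mathcal H_r(M)$, the Gaussian construction of Theorem 2.3 settles the cases where $u_\dagger\le u_\circ$ or $n$ is bounded. In the remaining case put $u=u_\dagger\wedge1$ and $\delta=\varpi u^{-w}$. Then
$$\varpi\le\delta\le n^{-\alpha w},\qquad\sqrt M\,u^{-r}/\delta\le p. \tag{13}$$
In particular, $p$ and $M$ are large.

*Step 1: A persistent rare event.* Let $\zeta_t$ be i.i.d. $N(0,1)$, and let $G_t=n^{-1/2}\sum_{l=0}^{n-1}\zeta_{t-l}$. Choose $y$ so that $\mathcal A=\{\max_{-n<t\le0}G_t>y\}$ has probability $\delta$. Put $k=\log(1/\delta)\asymp\log n$ and $h=k^{-1/2}$.

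Adding $2hn^{-1/2}$ to each of the $2n-1$ variables that determine $\mathcal A$ raises the maximum by $2h$. This shift has squared length at most $8h^2$. A change of measure and Hölder's inequality with exponent $k$ give
$$\mathbb P\Big(\max_{-n<t\le0}G_t>y-2h\Big)\le\delta^{1-1/k}e^{4(k-1)h^2}\le e^5\delta. \tag{14}$$
Define the stationary process
$$V_i=1\wedge\frac{(G_i^*-y+h)_+}h,\qquad G_i^*=\max_{i-2n<t\le i}G_t .$$
On $\mathcal A$ we have $V_1=\dots=V_n=1$. By (14), $V_1=\dots=V_n=0$ with probability at least $1-3e^5\delta$.

Moreover, $V_i$ depends only on lags below $3n$, and
$$|V_i-V_i^{(t)}|\le|\zeta_t-\zeta_t'|/(h\sqrt n),$$
where $\zeta'_t$ is the replacement of $\zeta_t$. Let $\zeta_t''$ be a third copy. Suppose that $V_i\ne V_i^{(t)}$ and that all three copies are at most $h\sqrt n/2$ in modulus. Then $G_i^*$, computed with $\zeta_t''$, exceeds $y-2h$. This last event is independent of $(\zeta_t,\zeta_t')$, and by (14) it has probability at most $2e^5\delta$. Hence
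$$u^w\|V_i-V_i^{(t)}\|_w^w\lesssim u^w\delta(k/n)^q+e^{-n/(8k)}\lesssim n^{-w(1+\alpha)}. \tag{15}$$

*Step 2: The models.* Let $\varepsilon_i$ be i.i.d. random signs, and put
$$L=\lfloor\sqrt M/3\rfloor,\qquad N=\lfloor\sqrt Mu^{-r}/3\rfloor,\qquad\nu=\lfloor1/(12e^5\delta)\rfloor .$$
By (13), $L+N\nu\le p$. The first $L$ coordinates equal $\varepsilon_i$. The next $N\nu$ coordinates form $N$ groups of size $\nu$, and the remaining ones vanish. A coordinate $j$ in a group is of one of two types:
$$\text{active: }Z_{ji}=u\varepsilon_i,\qquad\text{inactive: }Z_{ji}=u\varepsilon_i(V_{ji}-V'_{ji}).$$
Here all the $V_j$ and $V_j'$ are independent copies of $V$, independent of the signs. Each group has at most one active coordinate. By (15), condition (5) holds.

An inactive coordinate is uncorrelated with every other coordinate. So the nonzero entries of $\Sigma$ are $L^2$ ones, at most $2LN$ entries equal to $u$, at most $N^2$ entries equal to $u^2$, and at most $p\le M/2$ further diagonal entries. The number of entries of size at least $x$ is therefore at most $(4/9+1/2)Mx^{-r}$. Thus $\Sigma\in\mathcal H_r(M)$.

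*Step 3: The Bayes risk.* Independently for each group, let no coordinate be active with probability $1/2$. Otherwise activate a uniformly chosen coordinate. Let $O_j$ be the event that, for all $1\le i\le n$, $Z_{ji}=u\varepsilon_i$ and the other coordinates in the group of $j$ vanish.

Condition on the signs and on the other groups. By the choice of $\nu$, all inactive coordinates in the group vanish on the sample with probability at least $1/2$. Also, $V_j\equiv1$ and $V_j'\equiv0$ on the sample with probability at least $\delta/2$. Consequently, the conditional probabilities satisfy
$$\mathbb P(O_j,\ j\text{ active})\ge\frac1{4\nu}\ge\delta,\qquad\mathbb P(O_j,\ \text{none active})\ge\frac\delta8 .$$
The observed data are identical in these two cases, whereas $\sigma_{jl}$, $l\le L$, equals $u$ in the first and $0$ in the second. So every estimator of $\sigma_{jl}$ has Bayes risk at least $\delta u^2/16$. Summing over $j$ and $l$ gives a risk of at least
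$$N\nu L\,\delta u^2/16\asymp Mu^{2-r}.\qquad∎$$

### 3.3. Comparison with earlier results

In Theorem 2.1 of CXW, the polynomial term is
$$H(u)=u^{2-q}n^{-q\min(1/2+\alpha,\,1-1/q)},$$
with an additional logarithmic factor at $\alpha=1/2-1/q$. Under the same hypotheses, (7) has the exponent $q(1/2+2\alpha)$, which is strictly larger for all $q>2$ and $\alpha>0$. Their exponent stops improving at $\alpha=1/2-1/q$, and ours does not.

Suppose that (5) holds with $\alpha>1/2-1/q$. The table shows how large the effective dimension $v$ of $\mathcal H_r(M)$ may be. The orders in its second row cannot be improved.

| | Gaussian rate | Risk $o(M)$ |
|---|---|---|
| CXW | $v\lesssim n^{(q+r)/2-1}$, up to logarithms | $v=o(n^{q-1})$ |
| Theorem 3.3 | $v\lesssim n^{4q\alpha+r}(\log n)^{4q-r}$ | $v=o\{(n^{1+2\alpha}\log n)^{2q}\}$ |

On $\mathcal G_r(s)$, Theorem 2.3 removes all such restrictions. Zhang (2021) and Xu et al. (2026) control the largest entrywise error, which is a different loss. Their Bernstein inequalities need exponential decay and, for nonlinear processes, lose powers of $\log n$. Theorem 2.3 shows that neither is necessary for the Frobenius loss.

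Two questions remain open. First, the lower bound of Theorem 3.3 holds a fortiori under (4), but we have proved the matching upper bound only under (5). Under (4) alone, Theorem 3.1(i) improves on CXW without closing this gap. Second, our tuning parameters depend on the class, and we have not analyzed a data-driven choice.

## 4. Precision matrix estimation

Inequality (2) also applies to $\Omega=\Sigma^{-1}$. Let $\hat\Omega$ minimize $\operatorname{tr}(\Psi\hat\Sigma_n)-\log\det\Psi$ over the positive-definite $\Psi\in\mathcal S_d$ with $\rho(\Psi)\le\varepsilon_0^{-1}$. Unlike the graphical Lasso studied by CXW, this is not a convex program.

**Corollary 4.1.** *If $\Theta_{0,4}\le K$, $\Omega\in\mathcal S_d$ and $\rho(\Omega)\le\varepsilon_0^{-1}$, then for all $n$ and $p$,*
$$\mathbb E|\hat\Omega-\Omega|_F^2\le C\varepsilon_0^{-4}K^4\,pd\log(ep/d)/n .$$

*Proof.* We use the convexity argument of Rothman et al. (2008). Put $\Delta=\hat\Omega-\Omega$. On the segment from $\Omega$ to $\hat\Omega$, the Hessian of $-\log\det$ is at least $\varepsilon_0^2$ times the identity. Optimality of $\hat\Omega$ therefore gives
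$$\varepsilon_0^2|\Delta|_F^2/2\le-\operatorname{tr}(\Delta\Xi)\le|\Delta|_F\,\Delta_d ,$$
because $\Delta$ has at most $2d+1$ nonzero entries in each row. Now apply (2). ∎
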